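# Phase and density of Bose-Einstein condensates released from a time-averaged ring trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate in a ring painted by a beam scanned at frequency $f_s$ carries a phase step of order $f_s^{-1}$ and a density step of order $f_s^{-2}$. Bidirectional scanning periodically cancels the phase step, but we find that it leaves the density step unchanged. Here we show that both can be removed at release, to every order in $1/f_s$, by shaping the power of a single unidirectional beam. For the three-dimensional Gross-Pitaevskii equation we prove that spline ramps lasting $L\ge2$ revolutions leave an azimuthal variation $O(f_s^{-3}e^{-cL}+f_s^{-n})$, for any $n$. Every order is therefore reached in $O(\log f_s)$ revolutions. The bound extends to arbitrary painted potentials. For the ring we also prove that two revolutions are necessary for third order, and that no power envelope lasting a bounded number of revolutions can go beyond third order.

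## I. INTRODUCTION

Potentials that move faster than atoms can respond have been used to confine ultracold gases since the time-orbiting potential trap [1]. In the optical version a focused beam is scanned over a chosen pattern, such as a line, ring or lattice [2,3]. These traps are static only on average. The atoms undergo micromotion, and their state depends on the point in the cycle at which the drive is switched [4,5].

Bell *et al.* [6] characterised this effect for a ring condensate. They derived the phase step that travels with the beam, and fitted an accompanying density step $\delta_\chi=\gamma(f_\rho/f_s)^2$, where $f_\rho$ is the radial trap frequency and $\gamma=5.5\pm0.6$. They then introduced bidirectional scanning to flatten the phase once per cycle. Sandberg *et al.* [7] later obtained the phase and density defects of a one-dimensional noninteracting ring by Floquet analysis.

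A general remedy is to switch the drive slowly [5,8]. The same principle prepares balanced states in fluid models, with rigorous error bounds in finite dimensions [10]. For a trap, however, the switch must be short, since the confinement disappears with the beam. Novičenko *et al.* [9] considered faster envelopes, and asked when the final state can be made independent of the phase of the drive. To first order in the drive this is a filtering problem. Cascaded moving averages, or B-splines [11], solve it in motion control [12], and related moment conditions arise in dynamical decoupling [13]. Filtering alone does not control the terms that are nonlinear in the drive.

In this work we control all of these terms for an interacting condensate, and find how short the ramps can be. The quadratic term turns out to be a true obstruction: it can be made exponentially small in the number of revolutions, but cannot be cancelled. All results are analytical.

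## II. MODEL AND RAMP PROTOCOL

We set $\hbar=m=1$, write $\epsilon=1/f_s$ for the scan period, and count revolutions by $\tau=t/\epsilon$. The condensate obeys the Gross-Pitaevskii equation (GPE) in three dimensions,

$$
i\partial_t\Psi^\alpha=\left[-\tfrac12\nabla^2+U+w(\tau)V(\mathbf r,\tau+\alpha)+g|\Psi^\alpha|^2\right]\Psi^\alpha ,\qquad \Psi^\alpha(0)=\Psi_0 . \tag{1}
$$

Here $g\ge0$, $U$ is the static sheet potential, $w$ is the relative beam power, and $\alpha$ is the scan phase. The beam potential $V(\mathbf r,s)$ has period one in $s$ and is piecewise continuous in $s$, so discrete scans are included. We assume that $U$, $V$ and all their spatial derivatives are bounded, and that every Sobolev norm $\|\Psi_0\|_k$ is finite.

By the *ring* we mean the case where $U$ and $\Psi_0\neq0$ are axisymmetric and

$$
V=V_0v_s,\qquad v_s=e^{-2|\mathbf r_\perp-\mathbf e_s|^2/\sigma^2},\qquad \mathbf e_s=R(\cos2\pi s,\sin2\pi s). \tag{2}
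$$

Changing $\alpha$ then rotates the solution by $2\pi\alpha$. Independence of $\alpha$ is thus the same as azimuthal uniformity of both phase and density.

Let $u(\tau)$ be the desired power programme, a step function with values in $[0,1]$ that vanishes for $\tau<0$. The simplest example is on, hold, off. We apply instead

$$
w=w_L=\mathcal B^Lu,\qquad (\mathcal Bf)(\tau)=\int_0^1f(\tau-\xi)\,d\xi . \tag{3}
$$

Each jump becomes a ramp lasting $L$ revolutions. A release beginning at $\tau=0$ follows

$$
w=1-\frac1{L!}\sum_{j=0}^L(-1)^j\binom Lj(\tau-j)_+^L , \tag{4}
$$

which is linear for $L=1$ and piecewise parabolic for $L=2$. The scan path and speed are unchanged.

## III. ANALYTICAL CONDENSATE PHASE AND DENSITY

As in Refs. [8,9], we treat the scan phase as a coordinate. Define $\Phi(\mathbf r,\tau,s)=\Psi^{s-\tau}(\mathbf r,\epsilon\tau)$, so that $D=\partial_\tau+\partial_s$ is the derivative at fixed $\alpha$. Let $P$ denote the average over $s$, and set $Q=1-P$, $\overline V=PV$ and $\tilde V=QV$.

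For $Pf=0$, define

$$
(\mathcal Kf)(\tau,s)=\int_0^1\!d\xi\int_0^\xi\!d\xi'\,f(\tau-\xi,s-\xi'). \tag{5}
$$

Direct differentiation gives

$$
\partial_\tau\mathcal Kf=\int_0^1f(\tau-\xi,s-\xi)\,d\xi,\qquad D\mathcal Kf=\mathcal Bf . \tag{6}
$$

Each moving average therefore pays for one integration of the drive, with a memory of only one revolution. The operator $\mathcal K$ commutes with $\mathcal B$ and preserves $Pf=0$. Hence

$$
W=\mathcal K(w_{L-1}\tilde V),\qquad X=\mathcal K^2(w_{L-2}\tilde V) \tag{7}
$$

satisfy $DW=w\tilde V$ and $DX=W$, where $X$ requires $L\ge2$. Both vanish as soon as a release ramp ends. At constant full power, $W=J\tilde V$ and $X=J^2\tilde V$, where

$$
Jf(s)=\int_0^1(1-\xi)f(s-\xi)\,d\xi
$$

is the zero-mean antiderivative.

Removing the imprinted phase through $\Phi=e^{-i\epsilon W}\varphi$ gives exactly

$$
D\varphi=G(\varphi)\equiv\epsilon F(\varphi)+\epsilon^2A_W\varphi-\tfrac i2\epsilon^3|\nabla W|^2\varphi , \tag{8}
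$$

with

$$
F(\varphi)=-i\left(-\tfrac12\nabla^2+U+w\overline V+g|\varphi|^2\right)\varphi,\qquad A_W=\nabla W\cdot\nabla+\tfrac12\nabla^2W. \tag{9}
$$

Let $a=P\varphi$. Appendix A proves that, for $L\ge2$ and on any fixed interval of $t$,

$$
\Phi=e^{-i\epsilon W}\left(a+\epsilon^2A_Xa\right)+O(\epsilon^3), \tag{10}
$$

and that $a$ lies within $O(\epsilon^2)$ of the solution in the averaged potential $U+w\overline V$. The phase $\epsilon W$ is the profile of Ref. [6], with step $\delta_\phi=|\overline V|/\hbar f_s$. The density is

$$
|\Phi|^2=|a|^2+\epsilon^2\nabla\cdot\left(|a|^2\nabla X\right)+O(\epsilon^3). \tag{11}
$$

Consider a point in the trough of the ring where $|a|^2$ is maximal. Its relative density modulation is $\epsilon^2\nabla^2X$. Let $\kappa(s)=\nabla^2V$ at this point, with $s$ measured from the passage of the beam. Then $\kappa$ is even and $P\kappa=(2\pi f_\rho)^2$. Integrating $\partial_s^2\nabla^2X=Q\kappa$ gives the density change between $s=0$ and $s=\frac12$,

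$$
\delta_\chi=\epsilon^2\left[\frac{(2\pi f_\rho)^2}{8}-\int_0^{1/2}s\,\kappa(s)\,ds\right]. \tag{12}
$$

For $\sigma\ll R$ we have $\kappa\propto(2x^2/\sigma^2-1)e^{-2x^2/\sigma^2}$ with $x=2\pi Rs$. Its first moment on $x>0$ vanishes, so

$$
\delta_\chi=\frac{\pi^2}{2}\left(\frac{f_\rho}{f_s}\right)^2 , \tag{13}
$$

with no correction at first order in $\sigma/R$. The value $\gamma=\pi^2/2\approx4.93$ lies at the lower edge of the fitted range in Ref. [6].

## IV. CONDENSATE RELEASED AFTER A RAMP

Our main result concerns the state after the beam has been ramped off.

*Fix a time $t_*$, a Sobolev index $k$, an order $n\ge3$ and a maximum number of jumps of $u$. There are constants $C,c>0$, independent of $\epsilon\le1$, $L$ and $u$, with the following property. At every time $t\le t_*$ for which $u$ has vanished during the preceding $L$ revolutions,*

$$
\sup_{\alpha,\alpha'}\left\|\Psi^\alpha(t)-\Psi^{\alpha'}(t)\right\|_k\le
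\begin{cases}
C\epsilon^2, & L=1,\\[2pt]
C\left(\epsilon^3e^{-cL}+\epsilon^n\right), & L\ge2 .
\end{cases} \tag{14}
$$

The proof is in Appendix A. For $k\ge2$ the bound also holds pointwise. In the ring it controls the azimuthal variation of the density everywhere, and that of the phase wherever the density is bounded away from zero.

Choosing $L\ge(n-3)c^{-1}\ln(1/\epsilon)$ gives an error $O(\epsilon^n)$. Choosing $L=\lceil\ln^2(1/\epsilon)\rceil$ gives an error smaller than every power of $\epsilon$. The ramp time $L\epsilon$ can thus tend to zero, so the release remains sudden on the time scale of the trap.

Equation (14) needs no synchronisation between the ramps and the beam position. It covers the later time of flight up to $t_*$, and any pattern or initial state allowed by Eq. (1). A gap of $L$ revolutions in $u$ also provides an instant within a sequence at which the bound holds, for example to apply a beam splitter.

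## V. LIMITS ON FINITE RAMPS

The pattern $\epsilon,\epsilon^2,\epsilon^3$ for $L=0,1,2$ suggests that each further revolution might gain another order. It does not, whatever the shape of the ramp. In this section we consider the ring, set $\alpha=0$, and let $Q$ remove the azimuthal average.

*Fix an integer $\Lambda$, a number $A_0>0$ and a bounded interval of beam strengths $V_0$ of positive length. There is $c'>0$ such that, for all sufficiently small $\epsilon$, every measurable envelope with $|w|\le1$, support in $[0,\Lambda]$ and $\int w\ge A_0$ gives*

$$
\|Q\Psi(\epsilon\Lambda)\|_0\ge c'\epsilon^3 \tag{15}
$$

*for some $V_0$ in the interval.*

The envelope may be redesigned for each scan frequency. If it is fixed, a bound of this form holds for every nonzero $V_0$ with at most one exception. Equation (14) is uniform in the hold time and includes short holds, so no ramps of bounded length can raise its exponent three.

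Appendix B shows that cancelling the first three orders requires, almost everywhere on $0<s,s'<1$,

$$
\sum_jw(j+s)=A, \tag{16a}
$$

$$
\sum_j(j+s)\,w(j+s)=B, \tag{16b}
$$

$$
\Gamma(s,s')\equiv\sum_{j,l}w(j+s)\,w(l+s')\,|j+s-l-s'|=\Gamma_0(s'-s), \tag{16c}
$$

for constants $A>0$ and $B$, and some function $\Gamma_0$. The first two conditions say that every azimuth receives the same total kick at the same mean time. The third says that the ponderomotive phase is uniform. Appendix C proves that the three are incompatible. The same double commutator underlies the order barrier for positive splitting methods [14], although the argument here is different.

The first two conditions also fix the shortest ramps.

*Suppose fixed, bounded loading and release ramps give an azimuthal variation $o(\epsilon^r)$, with $r=1$ or $2$, for some $V_0\ne0$ and every hold time in a fixed interval of $\tau$. Then each ramp lasts at least $r$ revolutions.*

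This is also proved in Appendix B. The linear and parabolic ramps are therefore time-optimal for their orders.

## VI. COMPARISON WITH BIDIRECTIONAL SCANNING

The ideal bidirectional scheme of Ref. [6] uses two counter-rotating beams, replacing $V(s)$ by $\frac12[V(s)+V(-s)]$. Equation (10) still applies. At constant power,

$$
W_{\rm bi}=\tfrac12[W(s)-W(-s)],\qquad X_{\rm bi}=\tfrac12[X(s)+X(-s)].
$$

When the beams meet at $s=0$, the phase $W_{\rm bi}$ vanishes but $X_{\rm bi}=X(0)$. The mean field $a$ is invariant under a half turn. The densities at the meeting point and the opposite point therefore differ by the full step of Eq. (13).

| Protocol | Azimuthal variation |
|---|---|
| Unidirectional scan, sudden release [6] | order $f_s^{-1}$ |
| Ideal bidirectional scan, release as the beams meet [6] | order $f_s^{-2}$ |
| Ramps of one revolution | $O(f_s^{-2})$ |
| Ramps of two revolutions | $O(f_s^{-3})$ |
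| Ramps of $O(\log f_s)$ revolutions | $O(f_s^{-n})$, any $n$ |

The third-order coefficient is already small for $L=3$. Appendix D finds that, to leading order in $1/f_s$ and $\sigma/R$, each ramp imprints a peak-to-peak phase of at most

$$
\delta_{\rm res}=\frac{7\pi^2}{576\,e}\left(\frac{f_\rho}{f_s}\right)^2\delta_\phi\approx0.044\left(\frac{f_\rho}{f_s}\right)^2\delta_\phi . \tag{17}
$$

For the values $f_\rho=50$ Hz and $f_s=6.25$ kHz of Ref. [6], the ramp lasts $0.48$ ms and $\delta_{\rm res}/\delta_\phi\approx3\times10^{-6}$. The single-beam raster scan of that work has a residual phase ratio of $1.3\times10^{-2}$. This comparison is only indicative, since Eq. (17) is an asymptotic result for a continuously moving beam.

## VII. CONCLUSIONS

We have shown that a single scanned beam can release a ring condensate whose phase and density are azimuthally uniform to any order in the scan period. Two revolutions are necessary and sufficient for third order. Higher orders require a growing number of revolutions, and logarithmic growth suffices.

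The protocol does not remove micromotion while the beam is on, and it leaves the axisymmetric $O(f_s^{-2})$ correction to the averaged dynamics. We have not evaluated the constants in Eq. (14), or shown that logarithmic growth is the slowest possible. The third-order limit applies to a Gaussian beam moving at constant speed. Whether speed modulation can evade it remains open.

## Appendix A: Error bound for the ramped condensate

Norms of functions of $s$ include a supremum over $s$. We may take $k\ge2$.

**Regularity.** The quantity $\mathcal E=\frac12\int(|\nabla\Psi|^2+g|\Psi|^4)$ obeys

$$
\dot{\mathcal E}=-\int\nabla(U+wV)\cdot\mathrm{Im}(\Psi^*\nabla\Psi),
$$

so $|\dot{\mathcal E}|\le C\sqrt{\mathcal E}$. Thus $\|\Psi\|_1$ is bounded on $[0,t_*]$, uniformly in $\epsilon$, $\alpha$ and $|w|\le1$. The standard Strichartz theory of the cubic equation [15], with the bounded potential as a perturbation, then bounds $\Psi$ in $L^{8/3}([0,t_*];W^{1,4})$. Sobolev embedding bounds $\int\|\Psi\|_{L^\infty}^2dt$. Since $\||\Psi|^2\Psi\|_k\le C\|\Psi\|_{L^\infty}^2\|\Psi\|_k$, Gronwall's inequality bounds every $\|\Psi\|_k$ uniformly. The same bounds hold for $\varphi$ and $a$.

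**Ansatz.** Equation (8) splits into $\partial_\tau a=PG(\varphi)$ and $DQ\varphi=QG(\varphi)$. As in slow-manifold constructions [10], we approximate $Q\varphi$ by

$$
h(a)=\sum_{j=2}^n\epsilon^jh_j(a),\qquad Ph_j=0 .
$$

Each $h_j$ is a polynomial in $a$, $a^*$ and their spatial derivatives, with coefficients depending on $(\mathbf r,\tau,s)$. Define the defect

$$
E=Dh+h'[PG(a+h)]-QG(a+h). \tag{A1}
$$

Here $h'$ is the real-linear derivative with respect to $a$. The operators $D$, $\partial_\tau$ and $J$ act only on the coefficients of $h$.

Since $QF(a)=0$, there is no term of order $\epsilon$ in $E$. For $2\le j\le n$ the coefficient of $\epsilon^j$ is $Dh_j-R_j$, where $R_j$ depends only on $h_2,\dots,h_{j-1}$ and $PR_j=0$. In particular $R_2=A_Wa$.

For $L\ge2$ we choose $h_2=A_Xa$, so that $Dh_2=R_2$ exactly. For $j\ge3$ and an integer $K\ge1$ we choose

$$
h_j=\sum_{i=0}^{K-1}(-1)^iJ^{i+1}\partial_\tau^iR_j . \tag{A2}
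$$

The sum for $Dh_j$ telescopes, leaving

$$
Dh_j-R_j=(-1)^{K-1}J^K\partial_\tau^KR_j . \tag{A3}
$$

This vanishes outside the ramps, where the coefficients do not depend on $\tau$. The ramps have total length $O(L)$.

**Size of the defect.** Let $B_\ell$ be the kernel of $\mathcal B^\ell$. It is unimodal, so

$$
\|B_\ell'\|_{L^1}=2\max B_\ell\le2\int\left|\frac{\sin\pi\nu}{\pi\nu}\right|^\ell d\nu\longrightarrow0\qquad(\ell\to\infty).
$$

Fix $\ell\ge2$ with $\|B_\ell'\|_{L^1}\le1/n$. Suppose first that $L\ge n\ell+2$, and set $K=\lfloor(L-2)/n\ell\rfloor$. Placing each derivative on a separate factor $B_\ell$ shows that, for $i\le nK$, the $i$th derivatives of $w_{L-2}$, $w_{L-1}$ and $w_L$ are bounded by $n^{-i}$. The $i$th $\tau$-derivatives of $W$, $X$ and their spatial derivatives are then bounded by $Cn^{-i}$.

We claim that the coefficients of $R_j$ and $h_j$, and their spatial derivatives, have $i$th $\tau$-derivatives bounded by $C(j/n)^i$, with $C$ independent of $i$, $K$ and $L$. This follows by induction from three facts.

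1. Every factor $w$, $W$ or $X$ in Eq. (A1) carries at least one power of $\epsilon$.
2. By the Leibniz rule, a product of functions with bounds $C\lambda^i$ and $C\lambda'^{\,i}$ has the bound $C^2(\lambda+\lambda')^i$.
3. The operator $J$ has supremum norm at most $\frac12$, so Eq. (A2) preserves a bound $C\lambda^i$ when $\lambda\le1$.

Each use of Eq. (A2) consumes fewer than $K$ derivatives, and fewer than $n-1$ uses are nested. At least $K$ derivatives therefore remain. The coefficients in Eq. (A3) are bounded by $C2^{-K}$.

The remaining terms of $E$ are $O(\epsilon^{n+1})$. Using the regularity of $a$,

$$
\int_0^{t_*/\epsilon}\|E\|_k\,d\tau\le C\eta,\qquad \eta=\epsilon^3L2^{-K}+\epsilon^n . \tag{A4}
$$

Here $\eta\le C(\epsilon^3e^{-cL}+\epsilon^n)$ for any $c<\ln2/n\ell$.

For the finitely many values $2\le L<n\ell+2$, we truncate $h$ at third order and take $K=1$. By Eq. (6), $w$, $W$ and $X$ are Lipschitz in $\tau$, so Eq. (A4) holds with $\eta=\epsilon^3$. For $L=1$ we take $h=\epsilon^2JA_Wa$, which similarly gives $\eta=\epsilon^2$.

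**Error estimate.** Put $d=Q\varphi-h(a)$, which vanishes at $\tau=0$. Subtracting Eq. (A1) gives

$$
Dd=-E+(Q-h'P)\left[G(\varphi)-G(\varphi-d)\right].
$$

The bracket equals $\frac i2\epsilon\nabla^2d$ plus a remainder bounded by $C\epsilon\|d\|_k+C\epsilon^2\|d\|_{k+1}$. The map $h'$ is $O(\epsilon^2)$ and loses a fixed number of derivatives. Hence, for some $p$ depending only on $n$,

$$
\left\|Dd-\tfrac i2\epsilon\nabla^2d\right\|_k\le\|E\|_k+C\epsilon\|d\|_k+C\epsilon^2\|d\|_{k+p}.
$$

We integrate at fixed $\alpha$ using the free propagator, which preserves every Sobolev norm. Gronwall's inequality on $\tau\le t_*/\epsilon$ gives

$$
\sup_\tau\|d\|_k\le C\Big(\eta+\epsilon\sup_\tau\|d\|_{k+p}\Big).
$$

Applying this $n$ times, and bounding $\|d\|_{k+np}$ by regularity, yields $\|d\|_k\le C\eta$. This proves Eq. (10).

If $u$ has vanished during the preceding $L$ revolutions, then $W$, $X$ and all their derivatives used above vanish. Every coefficient of $h$ contains such a factor, so $h=0$ and $\Phi=a+d$. Since $a$ does not depend on the scan phase, Eq. (14) follows.

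**Mean field.** We now know that $Q\varphi=O(\epsilon^2)$, and $PA_Wa=0$. Therefore $\partial_\tau a=\epsilon F(a)+O(\epsilon^3)$. Gronwall's inequality places $a$ within $O(\epsilon^2)$ of the solution of the averaged GPE.

## Appendix B: Conditions on a finite envelope

**Expansion.** Define

$$
Z(\tau)=\int_0^\tau w(\tau')v_{\tau'}\,d\tau',\qquad Z_1(\tau)=\int_0^\tau Z\,d\tau',\qquad Y=\int_0^\Lambda|\nabla Z|^2d\tau .
$$

Write $\Psi=e^{-i\epsilon V_0Z}\psi$. Then $\psi$ obeys Eq. (8) with $W$ replaced by $V_0Z$, and $F$ replaced by its beam-free form $F_0$. Iterating the integral equation gives

$$
\psi(\Lambda)=\psi_{\rm ax}+V_0\left[\epsilon^2A_{Z_1(\Lambda)}\Psi_0+\epsilon^3\chi\right]-\tfrac i2\epsilon^3V_0^2\,Y\Psi_0+O(\epsilon^4), \tag{B1}
$$

$$
\chi=\int_0^\Lambda\left[F_0'(\Psi_0)A_{Z_1}\Psi_0+\tau A_ZF_0(\Psi_0)\right]d\tau .
$$

Here $\psi_{\rm ax}=\Psi_0+O(\epsilon)$ is the axisymmetric solution without the beam. The remainder is uniform in $w$, by the regularity bounds of Appendix A.

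Set $\zeta=QZ(\Lambda)$ and $\zeta_1=QZ_1(\Lambda)$. Up to an axisymmetric phase, $Q\Psi=Q[e^{-i\epsilon V_0\zeta}\psi(\Lambda)]$. This is a cubic polynomial in $V_0$ plus $O(\epsilon^4)$. Its linear and quadratic coefficients are

$$
-i\epsilon\zeta\psi_{\rm ax}+\epsilon^2A_{\zeta_1}\Psi_0+O(\epsilon^3), \tag{B2}
$$

$$
-Q\left[\tfrac12\epsilon^2\zeta^2\psi_{\rm ax}+i\epsilon^3\zeta A_{Z_1(\Lambda)}\Psi_0+\tfrac i2\epsilon^3Y\Psi_0\right]. \tag{B3}
$$

**Passing to a limit.** Suppose Eq. (15) fails. Then both coefficients are $o(\epsilon^3)$ along some sequence of envelopes with $\epsilon\to0$. A subsequence converges weak-$*$ to an envelope with $\int w\ge A_0$. The functions $\zeta$, $\zeta_1$, $Y$ and their derivatives converge uniformly. Their limits are real analytic and decay in the plane, so they vanish identically if they are constant on an open set.

Equation (B2) gives $\|\zeta\psi_{\rm ax}\|_0=O(\epsilon)$, so the limit has $\zeta=0$.

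Next multiply Eq. (B2) by $2\psi_{\rm ax}^*/\epsilon^2$ and take the real part. The first term drops out, and the limit obeys $\nabla\cdot(|\Psi_0|^2\nabla\zeta_1)=0$. Integrating against $\zeta_1$ gives $\zeta_1=0$.

The first two terms of Eq. (B3) are now $o(\epsilon^3)$, so the limit also has $QY=0$.

Convolution with a Gaussian is injective on compactly supported distributions. Hence $\zeta=0$ and $\zeta_1=0$ give Eqs. (16a) and (16b), with $A=\int w$.

**The quadratic condition.** Integrating over $\tau$ in $Y$, and using $2\max(\tau,\tau')=\tau+\tau'+|\tau-\tau'|$, gives

$$
Y=(\text{axisymmetric terms})-\tfrac12\iint\Gamma(s,s')\,\nabla v_s\cdot\nabla v_{s'}\,ds\,ds' .
$$

Extend $\Gamma$ periodically and set $\Gamma_\beta(s,s')=\Gamma(s+\beta,s'+\beta)-\Gamma(s,s')$. Since $QY=0$, the double integral vanishes when $\Gamma$ is replaced by $\Gamma_\beta$.

Let $\mathbf b=(\mathbf e_s+\mathbf e_{s'})/2$ and $\mathcal G(\mathbf r_\perp)=e^{-4|\mathbf r_\perp|^2/\sigma^2}$. Then

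$$
\nabla v_s\cdot\nabla v_{s'}=\frac{16}{\sigma^4}e^{-|\mathbf e_s-\mathbf e_{s'}|^2/\sigma^2}\left[\frac{\sigma^4}{64}\nabla^2+\frac{\sigma^2}{4}-R^2+|\mathbf b|^2\right]\mathcal G(\mathbf r_\perp-\mathbf b).
$$

Let $\mu$ be the image of the measure $\Gamma_\beta\,e^{-|\mathbf e_s-\mathbf e_{s'}|^2/\sigma^2}ds\,ds'$ under $(s,s')\mapsto\mathbf b$. Injectivity of Gaussian convolution gives

$$
\left[\frac{\sigma^4}{64}\nabla_{\mathbf b}^2+\frac{\sigma^2}{4}-R^2+|\mathbf b|^2\right]\mu=0
$$

on the whole plane. Distributional solutions of an elliptic equation with analytic coefficients are analytic [16]. Since $\mu$ has compact support, it vanishes.

Every chord other than a diameter is determined by its midpoint, and $\Gamma_\beta$ is symmetric. Thus $\Gamma_\beta=0$ almost everywhere for each $\beta$, which is Eq. (16c). Appendix C now gives a contradiction, proving Eq. (15).

For a fixed envelope, $\zeta\neq0$ leaves an error of order $\epsilon$, while $\zeta=0$ and $\zeta_1\neq0$ leave one of order $\epsilon^2$. If both vanish, then $QY\ne0$. The third-order coefficient $V_0Q\chi-\frac i2V_0^2\Psi_0QY$ then vanishes for at most one nonzero $V_0$.

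**Shortest ramps.** Write $w=w_\uparrow(\tau)-w_\downarrow(\tau-\tau_h)$, where both ramps rise from zero to one. Let $b_\uparrow$ and $b_\downarrow$ be the Fourier transforms of their derivatives, so that

$$
2\pi i\nu\,\hat w(\nu)=b_\uparrow(\nu)-e^{-2\pi i\nu\tau_h}b_\downarrow(\nu).
$$

A variation $o(\epsilon^r)$ requires the first $r$ of Eqs. (16a) and (16b). Equivalently, $\hat w$ has a zero of order at least $r$ at every nonzero integer. As this holds for an interval of $\tau_h$, both $b_\uparrow$ and $b_\downarrow$ have these zeros.

For a centred ramp of length $\lambda$, we have $b(0)=1$ and $|b(\nu)|\le C(1+|\nu|)e^{\pi\lambda|\mathrm{Im}\,\nu|}$. Jensen's formula on $|\nu|=N$ gives

$$
2r\sum_{j=1}^N\ln\frac Nj\le2\lambda N+O(\ln N).
$$

The left side is $2rN-O(\ln N)$, so $\lambda\ge r$.

## Appendix C: Incompatibility of the three conditions

Suppose a bounded measurable $w$, supported in $[0,\Lambda]$, satisfies Eqs. (16). Let $\mathbf w(s)$ have components $w(j+s)$ for $j=0,\dots,\Lambda-1$. For almost every $0<s<s'<1$, Eq. (16c) reads

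$$
\mathbf w(s)^{T}\left[M+(s'-s)S\right]\mathbf w(s')=\Gamma_0(s'-s). \tag{C1}
$$

Here $M_{jl}=|j-l|$, and $S_{jl}$ equals $1$ for $l\ge j$ and $-1$ otherwise. We use the identities

$$
\mathbf x^TS\mathbf x=|\mathbf x|^2,\qquad \mathbf x^TM\mathbf x=-2\sum_j(x_0+\dots+x_j)^2\quad\text{if }\sum_jx_j=0 .
$$

In particular, $M$ is negative definite on the $(\Lambda-1)$-dimensional space of vectors with zero sum.

**The right side is an exponential polynomial.** This step is the classical argument for the Levi-Civita functional equation. The left side of Eq. (C1) is a sum of $2\Lambda$ products of a function of $s$ and a function of $s'$. Integrate over $s$ against the derivatives of orders $0,\dots,2\Lambda$ of a mollifier $\varrho$ supported in $(0,\delta)$. The resulting $2\Lambda+1$ functions of $s'$ are linearly dependent.

Thus $q(\partial)(\varrho*\Gamma_0)=0$ on $(\delta,1)$, for a polynomial $q$ of degree at most $2\Lambda$ whose coefficient vector has unit norm. Let $\delta\to0$ along a subsequence on which $q$ converges. Then $q(\partial)\Gamma_0=0$ on $(0,1)$, so $\Gamma_0$ is an exponential polynomial there. We extend it as an entire function.

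**The envelope is meromorphic on some interval.** Let $\mathbb F$ be the field of meromorphic functions on $\mathbb C$ that are real on $\mathbb R$. Real measurable functions on an interval, modulo null sets, form a vector space over $\mathbb F$.

Divide $(0,1)$ into consecutive intervals $I_1,\dots,I_\Lambda$. Suppose that on each of them some component of $\mathbf w$ is not in $\mathbb F$. For each $i$ there is then an $\mathbb F$-linear functional $\pi_i$, defined on the span of $1$ and these components, with

$$
\pi_i(1)=0,\qquad \mathbf x_i\equiv\pi_i(\mathbf w)\ne0 .
$$

By Eq. (16a), the components of $\mathbf x_i\in\mathbb F^\Lambda$ sum to zero.

On $I_i\times I_l$ with $i<l$, both sides of Eq. (C1) are finite sums of products. We may therefore apply $\pi_i$ in $s$ and $\pi_l$ in $s'$. The right side has factors in $\mathbb F$ and is annihilated, leaving

$$
\mathbf x_i(s)^T\left[M+(s'-s)S\right]\mathbf x_l(s')=0
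$$

as an identity between meromorphic functions. Set $s=s'$ at a real point where all the $\mathbf x_i$ are finite and nonzero. This gives $\Lambda$ nonzero, mutually $M$-orthogonal vectors with zero sum, which is impossible. Hence $\mathbf w$ agrees on some $I_i$ with an element of $\mathbb F^\Lambda$.

**Continuation.** Equations (16b) and (C1) hold for this meromorphic vector at all real arguments away from its poles, as does Eq. (16a). Apply $\partial_{s'}-\partial_s$ to Eq. (C1) and set $s=s'$. The terms containing $M$ cancel by symmetry, leaving

$$
|\mathbf w(s)|^2=\Gamma_0'(0).
$$

The continued vector is therefore bounded on the real line. But Eqs. (16a) and (16b) give $\sum_jj\,\mathbf w_j(s)=B-As$, which is unbounded because $A>0$. This is the required contradiction.

## Appendix D: Residual phase of the three-revolution ramp

For $L=3$, $\hat w$ has triple zeros at the nonzero integers. The moments $\int\tau^jw\,v_\tau\,d\tau$ with $j\le2$ are then axisymmetric, so $\zeta=\zeta_1=Q\chi=0$. By Eq. (B1), the leading residual is the pure phase $-\frac12\epsilon^3V_0^2QY$.

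For $\sigma\ll R$, the beam kicks the azimuth $2\pi s$ at times $j+s$, and the radial gradient dominates $Y$. After the kick at $j+s$,

$$
V_0Z=\overline V(\rho)\,\Theta(j+s),\qquad \Theta(\tau)=\sum_{i\ge0}w_3(\tau-i)=\int_0^\tau w_2 .
$$

Thus $V_0^2Y=\overline V'^{\,2}\sum_j\Theta(j+s)^2$, up to axisymmetric terms.

On loading, $\Theta$ equals $\tau^3/6$ on $[0,1]$, then $\tau-1+(2-\tau)^3/6$ on $[1,2]$, and $\tau-1$ during the hold. The sum over the hold telescopes into one term from each end. The total belonging to the loading ramp is

$$
\frac{s^6}{36}+\left[s+\frac{(1-s)^3}{6}\right]^2-\frac{s(s+1)(2s+1)}6=\frac1{36}-\frac{y^2}{12}-\frac{y^3}{18},\qquad y=s(1-s).
$$

The release ramp contributes a shifted mirror image of this function. Its range over $0\le y\le\frac14$ is $7/1152$.

Restoring units, $\overline V=-m\pi^2\sigma^2f_\rho^2\,e^{-2(\rho-R)^2/\sigma^2}$, so the maximum of $\overline V'^{\,2}/m$ is $4\pi^2f_\rho^2|\overline V(R)|/e$. Multiplying by $7/(2304\,\hbar f_s^3)$ gives Eq. (17).
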